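\documentclass[11pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsfonts,amssymb,enumerate}

\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Zg}{\mathfrak{Z}}
\newcommand{\Nsf}{\mathsf{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}

\noindent{\bf\LARGE A short construction of proper\\[1mm] associated minimal surfaces}

\vspace*{0.8cm}

{\small
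\noindent{\bf Abstract}\hspace*{0.1cm}
Alarc\'on and L\'opez proved that every open Riemann surface carries a null curve in $\C^3$ for which infinitely many associated minimal surfaces, finitely many of them prescribed, project properly and uniformly into $\R^2$. We give a short proof, in which the only approximation theorem assumed is Mergelyan's theorem for functions. The prescribed surfaces play no role in the construction. Consequently one null curve serves for all finite prescriptions, and all of its associated surfaces project properly.

\vspace*{0.1cm}
\noindent{\bf Keywords}\hspace*{0.1cm} Associated family, null curve, proper map, L\'opez--Ros deformation.

\vspace*{0.1cm}
\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm} 53A10; 30E10, 32H02.
}

\section{Introduction}

Let $\Ncal$ be an open Riemann surface. A {\em null curve} on $\Ncal$ is a holomorphic immersion $F=(F_1,F_2,F_3):\Ncal\to\C^3$ with $\sum_j (dF_j)^2=0$. It gives rise to a circle of {\em associated} conformal minimal immersions $\re(vF):\Ncal\to\R^3$, $v\in\Sp^1\subset\C$, whose horizontal projections we write as
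\[
F^v=\re\big(v(F_1,F_2)\big):\Ncal\to\R^2 .
\]
Given a closed set $\Zg\subset\Sp^1$, we call $F$ {\em $\Zg$-proper} if the map $\Zg\times\Ncal\to\R^2$, $(v,P)\mapsto F^v(P)$, is proper. In the language of \cite{AL3}, $\Zg$ is a {\em projector set} for $\Ncal$ when such an $F$ exists, and a {\em universal} one when this happens for every $\Ncal$.

Answering a question of Schoen and Yau, Alarc\'on and L\'opez \cite{AL1} showed that $\{1\}$ is universal. In \cite{AL3} they asked how many associated surfaces of a hyperbolic minimal surface can project properly. The main theorem of that paper is the second assertion below.

\begin{quote}
{\bf Main Theorem.} {\em Every open Riemann surface $\Ncal$ carries a null curve which is $\Zg$-proper for all closed sets $\Zg\subset\Sp^1$ accumulating at neither $i$ nor $-i$.

In particular, every finite set $\Zg\subset\Sp^1$ is a universal projector set, and lies in an infinite projector set for $\Ncal$, namely $\Zg\cup\{v\in\Sp^1:|\re v|\ge 1/2\}$.}
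\end{quote}

We also recover the version with approximation \cite[Theorem 4.1]{AL3}, with the same constants (Theorem \ref{th:approx}), and we determine all universal projector sets (Corollary \ref{co:univ}).

Our proof is simpler than the original one for two reasons.

First, the set $\Zg$ is absent from the construction. In \cite{AL3} the $q$ maps $F^v$, $v\in\Zg$, are followed simultaneously, a factor $q$ is lost in the estimates at each step, and $\Zg$ is enlarged by one point at a time. We only require that, at each point outside the $n$-th set of an exhaustion, {\em some} horizontal coordinate $F_1\cos t+F_2\sin t$ lies in a given planar set $W_n$. This condition propagates without loss and without estimates. The trigonometry, the null half-lines and the connectedness argument in the $3$-sphere of \cite[Claims 3.2, 3.3, 3.5]{AL3} give way to the remark that two independent coordinates can be prescribed at will. The Main Theorem follows by taking for $W_n$ a piece of the interior of a parabola.

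Second, we do not assume the Mergelyan theorem for null curves with a fixed component \cite{AL1,AL2}, on which \cite{AL3} rests. Our Weierstrass data are defined on all of $\Ncal$ from the start, so they never have to be extended and their zeros need no attention. They are changed by a single operation, the deformation of L\'opez and Ros \cite{LR}. This gives a short proof of the approximation statement we need. It accepts arbitrary continuous data along arcs, so the complex orthogonal frames and explicit null arcs of \cite[Claim 3.4]{AL3} disappear as well.

Several ideas are borrowed. Cutting a collar into rectangles, and translating most of each one while a coordinate is frozen, is the method of \cite{AL1,AL3}; see also \cite{AF1} and \cite[Section 3.11]{AFL}. Drinovec Drnov\v sek and Forstneri\v c \cite{DF} recast it for domains swept out by affine planes, and our sets $\wh W$ are of that kind. Periods are corrected as in \cite[Section 4]{AL1} and \cite[Lemma 5.1]{AF1}. The oscillation in Lemma \ref{lem:two} is an explicit case of Gromov's convex integration \cite{Gro}. Alarc\'on and Forstneri\v c \cite{AF2} have recently combined convex integration with the L\'opez--Ros deformation to replace the fixed component theorem in a parametric problem. To our knowledge, none of the later works treats several associated surfaces at once.

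\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_K$ for the maximum norm on a compact set $K$, and $K^\circ$ for the interior of $K$.

\subsection{Riemann surfaces}

From now on $\Ncal$ is a fixed connected open Riemann surface and $\Ocal(\Ncal)$ is its space of holomorphic functions. Recall that $\Ncal$ carries nonconstant holomorphic functions and a nowhere vanishing holomorphic $1$-form $\theta$ \cite[\S 26]{Fo}.

A {\em region} is a nonempty compact subsurface of $\Ncal$ with piecewise smooth boundary, possibly disconnected. A compact set is {\em Runge} if its complement has no relatively compact component. It is classical that $\Ncal$ is exhausted by connected, smoothly bounded Runge regions, and that every compact Runge set has a basis of neighborhoods which are smoothly bounded Runge regions.

\begin{theorem}[Mergelyan, Bishop \cite{Bi}]\label{th:MB}
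Let $S\subset\Ncal$ be a compact Runge set. Every continuous function $S\to\C$ which is holomorphic in $S^\circ$ is a uniform limit on $S$ of functions in $\Ocal(\Ncal)$.
\end{theorem}

\begin{definition}
An {\em admissible set} is a connected Runge set $S=K\cup\Gamma$, where $K$ is a region and $\Gamma$ is a finite, possibly empty, union of disjoint smooth arcs which meet $K$ only at endpoints, and do so transversally.
\end{definition}

A region or an admissible set $S$ deformation retracts onto a finite graph $G\subset S$ with smooth edges, the arcs of $\Gamma$ being among the edges. We call $G$ a {\em spine} of $S$. No component of $\Ncal-G$ lies in $S$, so $G$ is Runge whenever $S$ is. For an integrable $1$-form $\omega$ along the edges of $G$, put
\[
\|\omega\|_*=\sup\Big\{\Big|\int_c\omega\Big| : c \text{ is a subarc of an edge of } G\Big\}.
\]
This is at most the $L^1$ norm of $\omega$. For a smooth function $g$, integration by parts gives
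\begin{equation}\label{eq:parts}
\|g\,\omega\|_*\le\Big(\|g\|_G+\int_G|dg|\Big)\|\omega\|_* .
\end{equation}

The next lemma solves all our period problems.

\begin{lemma}\label{lem:periods}
Let $G\subset\Ncal$ be a finite Runge graph with smooth edges. Let $\omega^+,\omega^-$ be $1$-forms which are continuous and linearly independent over $\C$ on each edge, and let $\omega_n^\pm$ be $1$-forms with $\|\omega_n^\pm-\omega^\pm\|_*\to0$. Then there are $h_n\in\Ocal(\Ncal)$, tending to $0$ locally uniformly, such that $\|e^{\pm h_n}\omega_n^\pm-\omega^\pm\|_*\to 0$ and
\[
\int_E e^{\pm h_n}\omega_n^\pm=\int_E\omega^\pm\quad\text{for all edges $E$ and all large $n$.}
\]
\end{lemma}

\begin{proof}
Let $l$ be the number of edges. The linear map
\[
\Lambda:\Ocal(\Ncal)\to\C^{2l},\qquad \Lambda(h)=\Big(\int_E h\,\omega^+,\,-\int_E h\,\omega^-\Big)_E,
\]
is onto. Indeed, suppose that $a_E,b_E$ are constants with $\sum_E\int_E h\,(a_E\omega^++b_E\omega^-)=0$ for all $h\in\Ocal(\Ncal)$. By Theorem \ref{th:MB} the same holds for all continuous $h$ on $G$. Hence $a_E\omega^++b_E\omega^-=0$ on $E$, and so $a_E=b_E=0$.

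Choose a subspace $V\subset\Ocal(\Ncal)$ which $\Lambda$ maps isomorphically onto $\C^{2l}$. The holomorphic map
\[
\Pi:V\to\C^{2l},\qquad \Pi(h)=\Big(\int_E e^{h}\omega^+,\,\int_E e^{-h}\omega^-\Big)_E,
\]
has the invertible differential $\Lambda|_V$ at $0$. Define $\Pi_n$ likewise from $\omega_n^\pm$. By \eqref{eq:parts}, $\Pi_n\to\Pi$ locally uniformly, hence also with first derivatives. For large $n$, the inverse function theorem gives solutions $h_n\in V$ of $\Pi_n(h_n)=\Pi(0)$ with $h_n\to0$. The convergence of $e^{\pm h_n}\omega_n^\pm$ follows from \eqref{eq:parts}.
\end{proof}

\subsection{Null curves in $\C^3$}

\begin{definition}
A {\em null form} is a triple $\Phi=(\phi_1,\phi_2,\phi_3)$ of holomorphic $1$-forms {\em on all of $\Ncal$} which are linearly independent over $\C$, have no common zero, and satisfy $\sum_j\phi_j^2=0$. For a region $K$, we denote by $\Nsf(K)$ the set of maps $F:K\to\C^3$ such that $dF$ is the restriction of a null form.
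\end{definition}

A null form may have periods. An example is $(1-g^2,i(1+g^2),2g)\theta$ with $g\in\Ocal(\Ncal)$ nonconstant. The set $\Nsf(K)$ is preserved by real orthogonal transformations and by the addition of locally constant maps.

Write $\phi^\pm=\phi_1\pm i\phi_2$, so that nullity reads $\phi^+\phi^-+\phi_3^2=0$. For $u\in\Ocal(\Ncal)$, the {\em L\'opez--Ros deformation} $\Phi[u]$ of $\Phi$ is given by the substitution
\[
(\phi^+,\phi^-,\phi_3)\longmapsto(e^{u}\phi^+,e^{-u}\phi^-,\phi_3).
\]
It preserves nullity and creates no common zeros. Linear independence is stable under changes that are uniformly small on a given region. So $\Phi[u]$ is a null form as soon as $u$ is small enough on that region, however large it is elsewhere.

\begin{lemma}\label{lem:two}
Let $S=K\cup\Gamma$ be admissible, let $\Phi$ be a null form, and let $f_1,f_2:S\to\C$ be continuous functions with $df_j=\phi_j$ on $K$. For every $\epsilon>0$ there is a null form $\Psi=(\psi_1,\psi_2,\phi_3)$ such that $\psi_j$ has a primitive $g_j$ on $S$ with $\|g_j-f_j\|_S<\epsilon$, $j=1,2$.
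\end{lemma}

\begin{proof}
Put $f^\pm=f_1\pm if_2$ and fix a spine $G$ of $S$. After a small change on $\Gamma-K$, we may assume that on each arc of $\Gamma$ the functions $f^\pm$ are smooth and $df^+,df^-$ are linearly independent. On the other edges $df^\pm=\phi^\pm$, and independence follows from the identity theorem. We first find $u_n\in\Ocal(\Ncal)$ with
\begin{equation}\label{eq:un}
\|u_n\|_K\to0\quad\text{and}\quad\|e^{\pm u_n}\phi^\pm-df^\pm\|_*\to0 .
\end{equation}

Identify an arc of $\Gamma$ with $[0,1]$. Since $\phi^\pm$ has finitely many zeros there, $df^\pm$ can be approximated in $L^1$ by $a^\pm\phi^\pm$, where $a^\pm$ is a step function without zeros. On an interval where both $a^+$ and $a^-$ are constant, let $w_1,w_2\neq0$ be the roots of $w^2-2a^+w+a^+/a^-$. Then
\[
\tfrac12(w_1+w_2)=a^+\quad\text{and}\quad\tfrac12(w_1^{-1}+w_2^{-1})=a^- .
\]
Cut the interval into $2m$ equal pieces, and let $u$ take the values $\log w_1$ and $\log w_2$ on them alternately, with any choice of logarithms. The function $e^{\pm u}-a^\pm$ takes opposite values on consecutive pieces, and $\phi^\pm$ has a uniformly continuous coefficient. Hence the integrals of $(e^{\pm u}-a^\pm)\phi^\pm$ over subintervals tend to $0$ uniformly as $m\to\infty$.

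Fix a large $m$. The resulting step function $u$ on $[0,1]$ is the limit almost everywhere of a bounded sequence of continuous functions vanishing at $0$ and $1$. By dominated convergence we may replace $u$ by one of them, with an arbitrarily small $L^1$ change in $e^{\pm u}\phi^\pm$. Do this on every arc, set $u=0$ on $K$, and apply Theorem \ref{th:MB} to $u$ on $S$. This proves \eqref{eq:un}.

Now apply Lemma \ref{lem:periods} to $\omega^\pm=df^\pm$ and $\omega_n^\pm=e^{\pm u_n}\phi^\pm$, and put $\Psi_n=\Phi[u_n+h_n]$. For large $n$ this is a null form, and $\psi_n^\pm$ has the same integral as $df^\pm$ over every edge. Thus $\psi_n^\pm$ has no periods on $G$, hence none on $S$, and it has a primitive on $S$ which agrees with $f^\pm$ at all vertices. These primitives converge uniformly to $f^\pm$: on $\Gamma$ because $\|\psi_n^\pm-df^\pm\|_*\to0$, and on $K$ because $\psi_n^\pm\to df^\pm$ uniformly there and each component of $K$ contains a vertex.
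\end{proof}

\begin{proposition}\label{pr:approx}
Let $L$ be a region which deformation retracts onto an admissible set $S=K\cup\Gamma$. Every continuous map $f:S\to\C^3$ with $f|_K\in\Nsf(K)$ is a uniform limit on $S$ of maps $H\in\Nsf(L)$. If $f_1$ extends holomorphically to $L$, we can take $H_1=f_1$ on $L$.
\end{proposition}

\begin{proof}
Let $\Phi$ be the null form extending $df|_K$. Note that primitives on $S$ of holomorphic $1$-forms on $\Ncal$ extend to $L$. If $f_1$ is holomorphic on $L$, then $df_1=\phi_1$ on $L$, and it suffices to apply Lemma \ref{lem:two}, with the coordinates permuted, to $f_2,f_3$. In general, apply Lemma \ref{lem:two} to $f_1,f_2$ first. The map $(g_1,g_2,f_3)$ is close to $f$ and falls under the previous case.
\end{proof}

\section{Main Lemma}

For $\nu\in\R^2$ and $z\in\C^3$ write $\nu\cdot z=\nu_1z_1+\nu_2z_2$. To an open set $W\subset\C$ we attach the open set
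\[
\wh W=\{z\in\C^3:\nu\cdot z\in W\text{ for some unit vector }\nu\in\R^2\},
\]
which is invariant under real rotations about the third axis. For open sets $W'\subset W\subset\C$, we write $W'\prec W$ if $W'$ contains discs of arbitrarily large radius and meets every component of $W$.

\begin{lemma}\label{lem:main}
Let $K\subset L^\circ$, where $K$ and $L$ are smoothly bounded Runge regions and $L$ is connected, and let $W'\prec W$. Every $F\in\Nsf(K)$ with $F(\partial K)\subset\wh W$ is a uniform limit on $K$ of maps $H\in\Nsf(L)$ such that
\[
H(L-K^\circ)\subset\wh W\quad\text{and}\quad H(\partial L)\subset\wh{W'} .
\]
\end{lemma}

The proof applies Proposition \ref{pr:approx} in three situations: to arcs which carry the topology of $L$, to arcs which cut the remaining collar into rectangles, and to discs which nearly fill these rectangles. The first two rely on the following remark:
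\begin{equation}\label{eq:coord}
\text{if $\nu,\nu'\in\R^2$ are independent, then $(\nu\cdot z,\ \nu'\cdot z,\ z_3)$ are linear coordinates on $\C^3$.}
\end{equation}

\subsection{Reduction to a collar}\label{ss:collar}

The set $\wh W$ is path-connected. Indeed, let $\nu\cdot p\in W$ and $\nu'\cdot p'\in W$. After moving $\nu'$ slightly, the unit vectors $\nu,\nu'$ are independent. The affine planes $\{z:\nu\cdot z=\nu\cdot p\}$ and $\{z:\nu'\cdot z=\nu'\cdot p'\}$ lie in $\wh W$, and they meet by \eqref{eq:coord}.

Every component of $L-K^\circ$ meets $\partial K$, since $L$ is connected, and meets $\partial L$, since $K$ is Runge. Hence $L$ is obtained from $K$ by attaching $1$-handles and a collar. In other words, $L$ deformation retracts onto an admissible set $S=K\cup\Gamma\subset L^\circ$, and $S$ has arbitrarily thin neighborhoods $K'$ which are smoothly bounded Runge regions with $L-(K')^\circ\cong\partial K'\times[0,1]$.

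Extend $F$ continuously to $S$, mapping $\Gamma$ into $\wh W$. Proposition \ref{pr:approx} gives an approximation $F'\in\Nsf(L)$ with $F'(\partial K\cup\Gamma)\subset\wh W$. If $K'$ is thin enough then $F'(K'-K^\circ)\subset\wh W$, and the same is true of every map close to $F'$ on $K'$. It therefore suffices to prove the lemma for $(K',F')$. So we assume from now on that
\[
L-K^\circ=\partial K\times[0,1],\qquad \partial K=\partial K\times\{0\},\qquad\partial L=\partial K\times\{1\}.
\]

\subsection{The sides of the rectangles}

By compactness, we can divide $\partial K$ into arcs $\alpha_1,\dots,\alpha_m$, at least three on each boundary curve, and choose unit vectors $\nu_k\in\R^2$ with $\nu_k\cdot F(\alpha_k)\subset W$. After a small perturbation the $\nu_k$ are pairwise independent. Let $R_k=\alpha_k\times[0,1]$, and let $\sigma_k$ be the union of $\alpha_k$ and the two vertical sides of $R_k$.

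Let $P$ be a common endpoint of $\alpha_k$ and $\alpha_l$, $k\neq l$. Since $W'$ meets every component of $W$, each of the points $\nu_k\cdot F(P)$ and $\nu_l\cdot F(P)$ can be joined to $W'$ by a path in $W$. By \eqref{eq:coord}, $F$ extends continuously to $\{P\}\times[0,1]$ so that $\nu_k\cdot F$ and $\nu_l\cdot F$ run along these two paths. Do this for every $P$, and apply Proposition \ref{pr:approx} to the union of $K$ and the vertical sides. We get $H\in\Nsf(L)$, as close to $F$ on $K$ as desired, which satisfies for every $k$
\begin{enumerate}
\item[{\sf (a$_k$)}] $\nu_k\cdot H(\sigma_k)\subset W$ and $\nu_k\cdot H(\sigma_k\cap\partial L)\subset W'$.
\end{enumerate}

\subsection{Filling the rectangles}

It remains to achieve, for every $k$,
\begin{enumerate}
\item[{\sf (b$_k$)}] $H(R_k)\subset\wh W$ and $H(R_k\cap\partial L)\subset\wh{W'}$.
\end{enumerate}

\begin{claim}
A map $H\in\Nsf(L)$ satisfying {\sf (a$_k$)} is a uniform limit on $\overline{L-R_k}$ of maps $\tilde H\in\Nsf(L)$ satisfying {\sf (b$_k$)}.
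\end{claim}

\begin{proof}
After a rotation, $\nu_k=(1,0)$. By {\sf (a$_k$)} there is a rectangle $D=\alpha'\times[\delta,1]\subset R_k-\sigma_k$ so large that
\begin{equation}\label{eq:gap}
H_1(R_k-D)\subset W\quad\text{and}\quad H_1\big((R_k-D)\cap\partial L\big)\subset W'.
\end{equation}
Since $W'$ contains arbitrarily large discs, there is $c\in\C$ with $H_2(D)+c\subset W'$.

Join $D$ to $\alpha_k$ by a vertical segment $\gamma$, and put $S=\overline{L-R_k}\cup D\cup\gamma$. The set $L-S$ consists of two strips, each ending on $\partial L$. So $S$ is admissible and is a deformation retract of $L$. Define $f=H+(0,\chi,0)$ on $S$, where $\chi$ is continuous, vanishes on $\overline{L-R_k}$, and equals $c$ on $D$. By Proposition \ref{pr:approx}, $f$ is approximated on $S$ by maps $\tilde H\in\Nsf(L)$ with $\tilde H_1=H_1$ on $L$. For a close approximation $\tilde H_2(D)\subset W'$, which together with \eqref{eq:gap} gives {\sf (b$_k$)}.
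\end{proof}

The set $\overline{L-R_k}$ contains $K$ and all $R_l$ with $l\ne k$. Hence a close enough approximation on it preserves those of the open conditions {\sf (a$_l$)}, {\sf (b$_l$)}, $l\ne k$, which already hold. Applying the claim for $k=1,\dots,m$ in turn proves Lemma \ref{lem:main}.\qed

\section{Main results}

\begin{theorem}\label{th:general}
Let $W_n\subset\C$, $n\ge0$, be open sets with $W_{n+1}\prec W_n$. Let $M_n$, $n\ge0$, be smoothly bounded Runge regions exhausting $\Ncal$, with $M_n\subset M_{n+1}^\circ$ and $M_{n+1}$ connected. Every $X\in\Nsf(M_0)$ with $X(\partial M_0)\subset\wh W_0$ is a uniform limit on $M_0$ of null curves $F:\Ncal\to\C^3$ such that
\begin{equation}\label{eq:out}
F(\Ncal-M_n^\circ)\subset\wh W_n\quad\text{for all } n\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Fix $\epsilon_0>0$ and put $X_0=X$. Given $X_{n-1}$ and $\epsilon_{n-1}$, Lemma \ref{lem:main} provides $X_n\in\Nsf(M_n)$ with
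\[
\|X_n-X_{n-1}\|_{M_{n-1}}<\epsilon_{n-1},\qquad X_n(M_n-M_{n-1}^\circ)\subset\wh W_{n-1},\qquad X_n(\partial M_n)\subset\wh W_n .
\]
By compactness and the Cauchy estimates, there is $\epsilon_n\in(0,\epsilon_{n-1}/2)$ such that every holomorphic map within $2\epsilon_n$ of $X_n$ on $M_n$ is an immersion on $M_{n-1}$ and sends $M_n-M_{n-1}^\circ$ into $\wh W_{n-1}$. The $X_n$ converge locally uniformly to a holomorphic map $F$ with $\sum_j(dF_j)^2=0$ and $\|F-X_n\|_{M_n}<2\epsilon_n$ for all $n\ge 0$. Thus $F$ is a null curve, and \eqref{eq:out} holds because the sets $\wh W_n$ decrease.
\end{proof}

The associated surfaces enter only now, through the inequality
\begin{equation}\label{eq:CS}
\|F^v\|\ge\big|\re\big(v\,(\nu\cdot F)\big)\big|\quad\text{for all $v\in\Sp^1$ and all unit vectors $\nu\in\R^2$.}
\end{equation}

\begin{proof}[Proof of the Main Theorem]
The sets
\[
W_n=\{x+iy: y>n,\ x>y^2\},\qquad n\ge0,
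\]
are convex and contain arbitrarily large discs, so $W_{n+1}\prec W_n$. Take an exhaustion as in Theorem \ref{th:general} in which $M_0$ is a disc. Let $X$ be a primitive on $M_0$ of a null form, translated so that its first coordinate takes values in $W_0$. We obtain a null curve $F$ satisfying \eqref{eq:out}.

Let $\Zg\subset\Sp^1$ be closed and accumulate at neither $i$ nor $-i$. There is $c>0$ such that each $v\in\Zg$ satisfies $v=\pm i$ or $|\re v|\ge c$. Let $n\ge2/c$ and $\zeta=x+iy\in W_n$. In the first case $|\re(v\zeta)|=y>n$. In the second,
\[
|\re(v\zeta)|\ge cx-y\ge cy^2-y\ge y>n .
\]
By \eqref{eq:out} and \eqref{eq:CS}, the closed set $\{(v,P)\in\Zg\times\Ncal:\|F^v(P)\|\le n\}$ lies in the compact set $\Zg\times M_n$. Hence $F$ is $\Zg$-proper.
\end{proof}

To start the construction from a given null curve we need one more lemma. It uses Grauert's Oka principle \cite{Gra} in the following form (see \cite[Section 4]{AF1}): {\em a continuous map from $\Ncal$ to a complex homogeneous manifold, holomorphic near a compact Runge set $K$, is a uniform limit on $K$ of holomorphic maps from $\Ncal$ to that manifold.}

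\begin{lemma}\label{lem:start}
Every null curve $X$ defined near a smoothly bounded Runge region $K$ is a uniform limit on $K$ of maps in $\Nsf(K)$.
\end{lemma}

\begin{proof}
We may assume that the three entries of $dX$ are linearly independent on each component of $K$. Indeed, a plane meets the null cone in at most two lines. So on a component where independence fails we have, after a translation and a real rotation, $X=(g,ig,0)$ with $dg$ nowhere zero. There we replace $X$ by the null curve $\big(g-t^2g^3/3,\ i(g+t^2g^3/3),\ tg^2\big)$ with small $t\ne0$.

The manifold $\Theta=\{z\in\C^3-\{0\}:\sum_jz_j^2=0\}$ is connected, and homogeneous under the complex orthogonal group. As in Subsection \ref{ss:collar}, $\Ncal$ is built from $K$ by attaching $1$-handles and collars. Hence $dX/\theta$ extends from a neighborhood of $K$ to a continuous map $\Ncal\to\Theta$, and Grauert's theorem gives null forms $\Phi_n$ converging to $dX$ uniformly on $K$. Lemma \ref{lem:periods}, on a spine of $K$, gives $h_n\to0$ such that the first two entries of $\Phi_n[h_n]$ are exact on $K$. Repeat this with the last two entries, which leaves the first unchanged, and integrate.
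\end{proof}

The next statement contains \cite[Theorem 4.1]{AL3}.

\begin{theorem}\label{th:approx}
Let $M\subset\Ncal$ be a nonempty compact Runge set, and let $\Zg_0\subset\Sp^1$ have $q\ge1$ elements. Let $X$ be a null curve near $M$ with $\|X^v\|>q$ on $\partial M$ for all $v\in\Zg_0$. Then $\Zg_0$ has a closed neighborhood $\Zg$ in $\Sp^1$ such that $X$ is a $\mathcal{C}^1$ limit on $M$ of $\Zg$-proper null curves $F:\Ncal\to\C^3$ with $\|F^v\|>1$ on $\Ncal-M$ for all $v\in\Zg$.
\end{theorem}

\begin{proof}
We begin with the count behind \cite[Claim 3.2]{AL3}. If $x\in\R^2$ and $\|x\|>q$, the unit vectors $\nu$ with $|\langle\nu,x\rangle|\le1$ form a set of length $4\arcsin(1/\|x\|)<2\pi/q$, and $q$ such sets cannot cover the circle. So for each $P\in\partial M$ there is a unit vector $\nu$ with $|\re(v\,(\nu\cdot X(P)))|>1$ for all $v\in\Zg_0$. By compactness of $\partial M$, there is a closed neighborhood $\Zg$ of $\Zg_0$ such that $X(\partial M)\subset\wh W_0$, where now
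\[
W_n=\{\zeta\in\C:\mu(\zeta)>n+1\},\qquad\mu(\zeta)=\min_{v\in\Zg}|\re(v\zeta)| .
\]
In particular $\mu\not\equiv0$. Since $\mu$ is $1$-Lipschitz and $\mu(t\zeta)=t\mu(\zeta)$ for $t>0$, we have $W_{n+1}\prec W_n$.

Choose a smoothly bounded Runge region $M_0$ in the domain of $X$ with $M\subset M_0^\circ$ and $X(M_0-M^\circ)\subset\wh W_0$, and complete it to an exhaustion. By Lemma \ref{lem:start} and Theorem \ref{th:general}, $X$ is a uniform limit on $M_0$, hence a $\mathcal{C}^1$ limit on $M$, of null curves $F$ satisfying \eqref{eq:out} and $F(M_0-M^\circ)\subset\wh W_0$. By \eqref{eq:CS}, for all $v\in\Zg$ we have $\|F^v\|>1$ outside $M$ and $\|F^v\|>n+1$ outside $M_n$.
\end{proof}

Finally, the obstruction found in \cite[Proposition 4.3]{AL3} turns out to be the only one.

\begin{corollary}\label{co:univ}
A closed set $\Zg\subset\Sp^1$ is a universal projector set if and only if $\Zg\cup(-\Zg)\ne\Sp^1$.
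\end{corollary}

\begin{proof}
If $\Zg\cup(-\Zg)\ne\Sp^1$, choose $\lambda\in\Sp^1$ with $\pm i\notin\lambda\Zg$. With $F$ as in the Main Theorem, the null curve $\lambda F$ is $\Zg$-proper.

For the converse we follow \cite{AL3}. If $\Zg\cup(-\Zg)=\Sp^1$ and $F$ is $\Zg$-proper, then for every $P$ some $v\in\Zg$ satisfies $\re(vF_2(P))=0$, and so $\|F^v(P)\|\le|F_1(P)|$. Hence $F_1:\Ncal\to\C$ is proper, which is impossible when $\Ncal$ is the unit disc.
\end{proof}

\end{document}
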